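# A short proof of global Σ-separation and fixed-level Π-uniformization over L

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffelner showed that one can force over $L$, preserving cardinals and CH, that $\Sigma^1_n(a)$-separation holds for all $n\ge3$ and all reals $a$, and that one can force $\Pi^1_n$-uniformization for any fixed $n\geq 3$. We give short, self-contained proofs of both theorems. Each model is obtained by a finite support iteration of $\sigma$-centered forcings directly over $L$.

## 1 Introduction

A pointclass $\Gamma$ has the *separation property* if any two disjoint sets in $\Gamma$ are separated by a set which belongs to $\Gamma$ together with its complement. It has the *uniformization property* if every binary relation in $\Gamma$ contains a function in $\Gamma$ with the same domain. ZFC decides these properties at the first two projective levels. Higher up, $\Sigma^1_n$-separation and $\Pi^1_n$-uniformization fail in $L$, while under projective determinacy they hold exactly for odd $n$ [11].

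Mathias asked whether $\Sigma^1_3$-separation can be forced, and Harrington announced a positive answer for each fixed level; see [6, §1] for the history. Hoffelner forced $\Sigma^1_3$-separation in [2] and $\Pi^1_3$-uniformization in [3]. Kanovei and Lyubetsky [9] treated lightface separation for sets of integers at a given level. The following theorems are the main results of [6].

### 1.1 Main results

**Theorem A.** *Some set forcing over $L$ preserves all cardinals and forces CH together with $\Sigma^1_n(a)$-separation for all $n\ge3$ and all reals $a$.*

**Theorem B.** *Let $n\ge3$. Some set forcing over $L$ preserves all cardinals and forces CH together with $\Pi^1_n$-uniformization.*

### 1.2 The method

The overall strategy is Hoffelner's, and we take the following ideas from his work.

- The higher coding predicates, and the use of a new real to protect a code [4, 5, 6].
- The replacement of truth at a stage by certification and possibility, whose stability comes from products [5, 6]. These notions resemble Robinson's infinite forcing [12].
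- Finitely many indices for each pair of sets, and the repeated test for a common point [6].
- For Theorem B, the thinning out of a class of forcings, coherent choice functions, and stopping an iteration when a chosen real first appears [3, 5, 6].

Three changes make the proofs short.

First, we code a real by a Mathias-type forcing which depends on that real alone. Suslin trees, David's trick, the preparatory extension, coding areas and their symmetries are no longer needed. The coding is in the spirit of almost disjoint forcing [8] and of Harrington's method for making a given set of reals projective [1], [10, §25].

Second, we express a restriction on future coding by the *upward closed set* of situations in which a given code is permitted. An amalgam of two situations then automatically obeys what both of them obey. This replaces the stored assignments, the nested sets of stages and the grids of assignments in [6]. In Theorem B we also do without ranks.

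Third, all definitions are made in one collapse extension of $L$. Solovay's homogeneity argument [13] then settles every question of definability.

### 1.3 How to read this paper

Sections 2–4 prove Theorem A. Section 5 reuses them for Theorem B, including the case $n=3$. No lemma from [2]–[6] is assumed. We use Shoenfield absoluteness and textbook facts on forcing [7].

### 1.4 Notation

Reals are elements of $2^\omega$, and tuples are coded recursively by reals. We write $\omega_1$ for $\omega_1^L$ and $T$ for $2^{<\omega}$. A $\Sigma^1_k$ statement is written as $\exists b\,\theta(b)$ with $\theta\in\Pi^1_{k-1}$, and a $\Pi^1_k$ statement as the negation of a $\Sigma^1_k$ statement. A *cone* in a forcing is its restriction below a condition.

### 1.5 Declaration of AI usage

This paper was written by Claude, an AI model. It has not been refereed.

## 2 Coding machinery

We define sets $X_\alpha\subseteq T$, $\alpha<\omega_1$, in $L$. For $n<\omega$ let $X_n=\{v:|v|\ge n\}$. For infinite $\alpha$ let $\gamma>\alpha$ be least such that $L_\gamma$ satisfies $\mathsf{ZF}^-$ and contains $\langle X_\beta:\beta<\alpha\rangle$. Let $X_\alpha$ be the $<_L$-least subset of $T$ which is generic over $L_\gamma$ for the Cohen forcing $\mathbb C$ of finite partial functions $T\to2$.

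The recursion is $\Sigma_1$ over $L_{\omega_1}$, so $\{X_\alpha:\alpha<\omega_1\}$ is a $\Sigma^1_2$ set. The product lemma gives:

$(\ast)$ If $\omega\le\eta\le\alpha_1<\dots<\alpha_l<\omega_1$, then $(X_{\alpha_1},\dots,X_{\alpha_l})$ meets every dense subset of $\mathbb C^l$ which lies in $L_\eta$.

In particular, any finitely many $X_\alpha$ have infinitely many common elements above each node. Our basic predicate is the $\Sigma^1_3$ formula
$$D_3(w)\iff\exists t\in T^\omega\,\big[\forall j\ (w{\restriction}j\subseteq t(j))\ \wedge\ \forall\alpha<\omega_1\ (t(j)\in X_\alpha\text{ for almost all }j)\big].$$

For a real $w$, the conditions of $\mathbb Q_w$ are the pairs $(\sigma,F)$ such that the *stem* $\sigma$ is a finite sequence of nodes with $w{\restriction}j\subseteq\sigma(j)$, and the *promise* $F$ is a finite subset of $\omega_1$. We put $(\sigma',F')\le(\sigma,F)$ if $\sigma\subseteq\sigma'$, $F\subseteq F'$, and every new entry of $\sigma'$ lies in $\bigcap_{\alpha\in F}X_\alpha$. This forcing is $\sigma$-centered and atomless. The union $t$ of the generic stems is a new real which witnesses $D_3(w)$. We call it the *tag*.

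A *coding iteration* is a finite support iteration of countable length in which every iterand is forced to be either a cone in some $\mathbb Q_w$, or the trivial forcing of all pairs $(\varnothing,F)$. In the first case the step *codes* $w$. We use the dense set of finite partial functions $p$ whose values are actual pairs $(\sigma,F)$, with $p{\restriction}\xi$ forcing that $p(\xi)$ is in the iterand. It is ordered coordinatewise. Enlarging promises turns a condition into a stronger condition. The following facts are routine.

- Coding iterations are ccc and have size at most $\aleph_1$. The generic filter can be recovered from the sequence of tags.
- Cones, initial segments, tails, and finite support iterations of countably many coding iterations are again coding iterations, up to the usual identifications. A length given by a name is bounded by the ccc, and we pad with trivial steps.
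- A coding iteration remains one, with the same names and conditions, in any larger model with the same $\omega_1$. This follows by induction on the length, as membership in the iterands is absolute. So a product of two coding iterations is a coding iteration in either order.

**Lemma 2.1.** *In an extension of $L$ by a coding iteration $\mathbb P$, $D_3(w)$ holds if and only if some step codes $w$.*

*Proof.* A tag remains a witness in larger models. For the converse, suppose that $t$ witnesses $D_3(w)$ and that no step codes $w$. Then $Y=\operatorname{ran}t$ is infinite and almost contained in every $X_\alpha$. It has finite intersection with the range of each tag $t_\xi$, since $t$ and $t_\xi$ converge to different reals. Let $p$ force these three properties of a name $\dot Y$.

Work in $L$. Take a countable elementary submodel $N$ of a large $L_\theta$ containing $\mathbb P$, $p$, $\dot Y$ and the names for the tags. Let $\eta=N\cap\omega_1$. Choose $q\le p$ and $m<\omega$ with
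$$q\Vdash\dot Y\cap X_m\subseteq X_\eta .$$
Let $\eta=\alpha_1<\dots<\alpha_l$ list $\eta$ and the larger ordinals in the promises of $q$. By elementarity there is $q_0\le p$ in $N$ with the same domain and stems as $q$, such that each promise of $q_0$ includes the part below $\eta$ of the corresponding promise of $q$.

For $q'\le q_0$, the *new entries* of $q'$ are the nodes which it adds to the stems at coordinates in $\operatorname{dom}q_0$. Let $\Delta$ consist of the $(c_1,\dots,c_l)\in\mathbb C^l$ for which there are $q'\le q_0$ and $v\in X_m$ such that

- $q'\Vdash v\in\dot Y$ and $c_1(v)=0$;
- every $c_h$ has value $1$ at every new entry of $q'$.

Then $\Delta\in N\cap L_{\omega_1}=L_\eta$.

We claim that $\Delta$ is dense. Given $(c_1,\dots,c_l)$, let $n\ge m$ exceed the length of all nodes in their domains. Add $n$ to every promise of $q_0$. Extend the result to some $q'$ which forces a particular $v\in X_n$ to lie in $\dot Y$ and outside the ranges of the tags $t_\xi$, $\xi\in\operatorname{dom}q_0$. The new entries of $q'$ lie in $X_n$ and differ from $v$. So the $c_h$ can be extended as required.

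By $(\ast)$ there are $q'\le q_0$ and $v\in X_m\setminus X_\eta$ such that $q'\Vdash v\in\dot Y$ and all new entries of $q'$ lie in every $X_{\alpha_h}$. Add the promises of $q$ to those of $q'$. The resulting condition extends $q'$. It also extends $q$: the promised ordinals below $\eta$ are respected because $q'\le q_0$, and the others by the choice of $q'$. This contradicts the choice of $q$. ∎

## 3 The coding predicates

### 3.1 Switches and states

A *switch of level $k\ge3$* is a real of the form $\langle k,z\rangle$. We arrange that the zero real is not a switch. A switch $s$ of level $k+1\geq4$ has the *children* $s^\frown t=\langle k,\langle0,s,t\rangle\rangle$, $t$ a real. Put
$$D_{k+1}(s)\iff\exists t\ \neg D_k(s^\frown t).$$
Then $D_k$ is lightface $\Sigma^1_k$.

A *labelled iteration* is a coding iteration in which a nontrivial step may carry a *label*. This is a switch from the model at that step, given by a name. A step with a label $s$ of level $3$ codes $s$. Every other nontrivial step codes the zero real.

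From now on we work in $\mathbb U=L[H]$, where $H$ is generic for $\operatorname{Col}(\omega,\omega_2^L)$. A *state* is a pair $S=(M,E)$, where $M=L[g]$ for a filter $g\in\mathbb U$ which is generic for a labelled iteration, and $E$ is the set of pairs (label, tag) of its labelled steps. Since $M=L[r]$ for a real $r$, we may identify $M$ with its reals, so the states form a set. We write $x\in S$ for $x\in M$.

We write $S\le S'$ if $S'=S[g]$ arises from $S$ by a further labelled iteration in $M$, whose pairs are added to $E$. We then call $S'$ an *extension* of $S$. This relation is transitive. The state $S{\restriction}k$ is obtained by forgetting the labels of level above $k$.

If $(s,t)\in E$, we say that $s$ is *on* in $S$. If moreover $s$ has level at least $4$, we say that $s^\frown t$ is *locked* in $S$. Note that if $S\le S'$, a switch which is locked in $S'$ but not in $S$ computes a tag in $S'\setminus S$.

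### 3.2 Definability and products

An object is *$S$-definable* if it is ordinal definable in $\mathbb U$ from an element of $M$. We use two standard facts [13], [7, Chapter 26].

- $\mathbb U$ is a $\operatorname{Col}(\omega,\omega_2^L)$-generic extension of the model $M$ of any state. By homogeneity, truth in $\mathbb U$ of statements about elements of $M$ is therefore uniformly definable in $M$. In particular, $S$-definable sets of reals of $M$ belong to $M$.
- Two mutually generic extensions intersect in their ground model.

Also, a coding iteration in $M$ has only countably many subsets in $M$, as counted in $\mathbb U$. So generic filters exist in $\mathbb U$ below every condition.

**Lemma 3.1.** *Let $\Phi$ be an $S$-definable property which some extension of $S$ has.*

1. *There is a labelled iteration $\mathbb Q\in M$ such that $S[g]$ has $\Phi$ for every $\mathbb Q$-generic $g\in\mathbb U$ over $M$.*
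2. *For every $S_1\ge S$ there are $S_2\ge S$ with $\Phi$ and $S_{12}\ge S_1,S_2$ such that $M_1\cap M_2=M$ and $E_{12}=E_1\cup E_2$.*

*Proof.* If $S[g]$ has $\Phi$, this is expressed by a statement in $M[g]$. Some condition in $g$ forces it, and we take the cone below that condition. For (2), let $g_2$ be $\mathbb Q$-generic over $M_1$, and put $S_2=S[g_2]$ and $S_{12}=S_1[g_2]$. Reading the product in the other order gives $S_2\le S_{12}$. ∎

### 3.3 Iterations of length $\omega_1$

Both final models have the form $L[G]$, where $G\in\mathbb U$ is generic for a finite support iteration $\mathbb P_{\omega_1}\in L$ whose iterands are labelled iterations. Thus $G$ gives an increasing chain of states $S_\lambda=(L[G_\lambda],E_\lambda)$, $\lambda<\omega_1$, where $E_\lambda$ is the union of the earlier sets at limits.

At stage $\lambda$ we specify, uniformly in $G_\lambda$, a property which some extension of $S_\lambda$ has. The next iterand is the least $\mathbb Q\in L[G_\lambda]$ given by Lemma 3.1(1). This choice is definable in $L[G_\lambda]$, so it has a name in $L$. Any further object chosen at stage $\lambda$ is taken least among the suitable objects which are ordinal definable from $G_\lambda$. Hence the sequence of all choices up to $\lambda$ is $S_\lambda$-definable.

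The forcing $\mathbb P_{\omega_1}$ is ccc of size $\aleph_1$. So it preserves cardinals and CH, and every real of $L[G]$ appears at a countable stage. The usual bookkeeping considers each task, with any real parameters from $L[G]$, at cofinally many stages. Every condition lies in some generic $G\in\mathbb U$, so what we prove about $L[G]$ is forced.

**Lemma 3.2.** *Let $n\geq3$. Suppose that, at the levels below $n$, no locked switch is ever on, and every child in $L[G]$ which is never locked is eventually on. Then for a switch $s\in L[G]$ of level $k\le n$, $L[G]\models D_k(s)$ if and only if $s$ is eventually on.*

*Proof.* For $k=3$ use Lemma 2.1, since a witness to $D_3(s)$ appears at a countable stage. Now let $s$ have level $k+1$. If $s$ is turned on with tag $t$, then $s^\frown t$ is never on, so $D_{k+1}(s)$ holds by induction. If $s$ is never on, none of its children is ever locked. So all of them are eventually on, and $D_{k+1}(s)$ fails. ∎

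## 4 Global separation

### 4.1 The candidate separators

A *pair of level $k\geq3$* is a real $p=\langle k,e,a\rangle$, where $e\in\omega$ codes two $\Sigma^1_k$ formulas. With the parameter $a$, they define sets $A_{p,0}$ and $A_{p,1}$. For $d\in\omega$, a real $x$ and $i<2$, let $[p,d,x,i]$ be the switch $\langle k,\langle1,p,d,x,i\rangle\rangle$. The candidate separators are the $\Sigma^1_k(a)$ sets
$$C_{p,d,i}=\{x:D_k([p,d,x,i])\}.$$

An index $d$ is *used* for $p$ in a state if some $[p,d,x,i]$ is on. In this section we only consider states in which finitely many indices are used for each pair. This requirement is preserved by single steps and by the passage from $S_1,S_2$ to $S_{12}$ in Lemma 3.1.

### 4.2 Worlds and rules

A world will be a state together with restrictions on the switches which may be turned on later. We apply the terminology for states to worlds as well.

**Definition 4.1.** A *$2$-world* is a state with labels of level $3$ only. It *certifies* the true $\Pi^1_2$ statements about its reals. Now let $k\ge3$, and let $V$ range over $(k-1)$-worlds.

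- $V$ *realizes* a $\Sigma^1_k$ statement $\exists b\,\theta(b)$ if it certifies $\theta(b)$ for some $b\in V$. It *joins* a pair $p$ of level $k$ if, for some $x$, it realizes both $x\in A_{p,0}$ and $x\in A_{p,1}$.
- A *$k$-rule* is a function $R$ on a set of switches of level $k$ whose values are upward closed sets of $(k-1)$-worlds. We read $V\in R(s)$ as "$s$ is permitted in $V$".
- $V$ *obeys* $R$ if $V\in R(s)$ for every $s\in\operatorname{dom}R$ which is on in $V$. A property is *$R$-possible at $V$* if it holds of some $V'\ge V$ which obeys $R$.

A *$k$-world* is an $S$-definable tuple $W=(S,R_3,\dots,R_k)$, where $S$ is a state without labels above level $k+1$. We require that $W^-=(S{\restriction}k,R_3,\dots,R_{k-1})$ is a $(k-1)$-world, that $R=R_k$ is a $k$-rule obeyed by $W^-$, and that the following hold.

**(W1)** The domain of $R$ consists of the locked switches of level $k$, which have value $\varnothing$, and of all $[p,d,x,i]$ with $p\in S$ of level $k$. Here $x$ ranges over all reals of $\mathbb U$.

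**(W2)** For each such $p$, if $d$ is large enough, then $R([p,d,x,i])=\varnothing$ for all $x,i$.

**(W3)** For each such $p$, either joining $p$ is $R$-possible at $W^-$, or there is an index $d$ as follows. Whenever $V\ge W^-$ obeys $R$ and $x\in V$, exactly one $i$ has $V\in R([p,d,x,i])$, and for this $i$ the world $V$ does not realize $x\in A_{p,1-i}$.

We put $W\le W'$ if $S\le S'$ and $R_j\subseteq R'_j$ as functions for all $j$. Finally, $W$ *certifies* a $\Pi^1_k$ statement $\neg\varphi$ with parameters in $W$ if realizing $\varphi$ is not $R$-possible at $W^-$.

This is an ordinary recursion on $k$ in $\mathbb U$. An *$\omega$-world* is an $S$-definable sequence $W=(S,R_3,R_4,\dots)$ such that each $W{\restriction}k=(S{\restriction}(k+1),R_3,\dots,R_k)$ is a $k$-world. These are ordered in the same way.

### 4.3 Products and completions

**Proposition 4.2.** *Let $k\ge2$, and let $W\le W_1$ be $k$-worlds.*

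1. *$W$ and $W_1$ certify the same $\Pi^1_k$ statements with parameters in $W$.*
2. *Let $\Phi$ be a $W$-definable property of some $k$-world above $W$. Then there are $k$-worlds $W_2\ge W$ with $\Phi$ and $Z\ge W_1,W_2$ such that $M_1\cap M_2=M$, and every switch which is on in $Z$ is on in $W_1$ or in $W_2$.*

We call $W_2$ an *independent copy* and $Z$ an *amalgam*. The proof is by induction on $k$. The case $k=2$ is Shoenfield absoluteness together with Lemma 3.1. Let $k\ge3$ and assume the proposition below $k$. By (1), realizing a statement and joining a pair are preserved under extensions of $(k-1)$-worlds. We first prove two lemmas.

For $(k-1)$-worlds and $k$-rules, write $(V,R)\sqsubseteq(V',R')$ if $V\le V'$, $R\subseteq R'$, and every switch in $\operatorname{dom}R'\setminus\operatorname{dom}R$ computes a real in $V'\setminus V$. By (W1), $W\le W'$ implies $(W^-,R_k)\sqsubseteq(W'^-,R'_k)$.

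**Lemma 4.3.** *Let $(V,R)\sqsubseteq(V',R')$, where $R$ is $V$-definable and $V'$ obeys $R'$. Let $\Phi$ be a $V$-definable property which is preserved under extensions. Then $\Phi$ is $R$-possible at $V$ if and only if it is $R'$-possible at $V'$.*

*Proof.* A world above $V'$ which obeys $R'$ lies above $V$ and obeys $R$. This gives one direction.

For the other, take an independent copy $V_2\ge V$ which obeys $R$ and has $\Phi$, and an amalgam $Z\ge V',V_2$. Then $Z$ has $\Phi$. Let $s\in\operatorname{dom}R'$ be on in $Z$. If $s$ is on in $V'$, then $V'\in R'(s)$. Otherwise $s$ is on in $V_2$, so it belongs to $V_2$ and computes no real in $V'\setminus V$. Hence $s\in\operatorname{dom}R$ and $V_2\in R(s)=R'(s)$. In either case $Z\in R'(s)$ by upward closure. So $Z$ obeys $R'$. ∎

**Lemma 4.4.** *Let $S$ be a state without labels above level $k+1$, in which no locked switch of level $k$ is on. Let $V$ be a $(k-1)$-world with state $S{\restriction}k$. Let $\mathcal W$ be an $S$-definable family of $k$-worlds such that*

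- *each $W\in\mathcal W$ has its state below $S$ and satisfies $W^-\le V$;*
- *the $k$-rules of the members of $\mathcal W$ are compatible as functions, and $V$ obeys each of them.*

*Then $S$, the rules of $V$ and a suitable $k$-rule $R$ form a $k$-world above all members of $\mathcal W$. The rule $R$ is uniformly definable from $S$, $V$ and $\mathcal W$.*

*Proof.* Call a pair $p\in S$ of level $k$ *new* if it belongs to no member of $\mathcal W$. For new $p$, let $d_p$ be the least number above all indices used for $p$ in $S$.

Let $R^0$ extend the $k$-rules of the members of $\mathcal W$ as follows. Locked switches of level $k$ get the value $\varnothing$. For new $p$, the switch $[p,d,x,i]$ is permitted everywhere if $d\le d_p$, and nowhere if $d>d_p$. Then $V$ obeys $R^0$.

We shrink the values by recursion, taking intersections at limits. At step $\alpha$ we *treat* every new pair $p$, not treated before, such that joining $p$ is not $R^\alpha$-possible at $V$. For $U\ge V$ obeying $R^\alpha$ and $x\in U$, put
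$$i_p(U,x)=\begin{cases}1&\text{if realizing }x\in A_{p,1}\text{ is }R^\alpha\text{-possible at }U,\\0&\text{otherwise.}\end{cases}$$
Let $R^{\alpha+1}([p,d_p,x,i])$ be the upward closure of the set of those $U$ with $i_p(U,x)=i$. All other values are unchanged. The recursion stops when no pair is left to treat. Let $R$ be the final rule.

Only switches with the unused indices $d_p$ were changed, so $V$ obeys $R$. Conditions (W1) and (W2) are clear. We check (W3) in three cases.

*The pair $p$ is new and was never treated.* Then joining $p$ is $R$-possible at $V$.

*The pair $p$ was treated at step $\alpha$.* Let $U\ge V$ obey $R$, and hence $R^\alpha$, and let $x\in U$. By Lemma 4.3, $i_p(U',x)=i_p(U,x)$ for every $U'\le U$ at which the left side is defined. So $U\in R([p,d_p,x,i])$ holds exactly for $i=i_p(U,x)$. If $i=0$, then $U$ does not realize $x\in A_{p,1}$. If $i=1$, some extension of $U$ obeys $R^\alpha$ and realizes $x\in A_{p,1}$. That extension does not join $p$, so $U$ does not realize $x\in A_{p,0}$.

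*The pair $p$ belongs to some $W\in\mathcal W$, with $k$-rule $R_W$.* Then $(W^-,R_W)\sqsubseteq(V,R)$. The first alternative of (W3) passes from $W$ to $(V,R)$ by Lemma 4.3. The second passes because every world above $V$ which obeys $R$ lies above $W^-$ and obeys $R_W$. ∎

*Proof of Proposition 4.2 for $k$.* Part (1) follows from Lemma 4.3.

For (2), apply Lemma 3.1 to the property of being the state of a $k$-world above $W$ with $\Phi$. This gives $W_2$ and $S_{12}$. Starting from the $2$-world $S_{12}{\restriction}3$, we apply Lemma 4.4 at the levels $j=3,\dots,k$ in turn, to $S_{12}{\restriction}(j+1)$ and the family $\{W_1{\restriction}j,W_2{\restriction}j\}$.

We check the hypotheses. By (W1) and $M_1\cap M_2=M$, the domains of the $j$-rules of $W_1$ and $W_2$ intersect in the domain of the $j$-rule of $W$. So the two rules are compatible. For the same reason, a switch from $M_2$ in the domain of the rule of $W_1$ is in the domain of the rule of $W$. Hence a switch which is on in $W_2$ is permitted in $W_2{\restriction}(j-1)$ by each of the two rules which applies to it. The same holds with $W_1$ and $W_2$ exchanged. By upward closure, the $(j-1)$-world already constructed obeys both rules. In particular, no locked switch of level $j$ is on. ∎

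**Corollary 4.5.**

1. *The state $(L,\varnothing)$ carries an $\omega$-world. If $\lambda$ is a limit stage in Section 3.3, and $(W_\xi)_{\xi<\lambda}$ is an $S_\lambda$-definable increasing chain of $\omega$-worlds on the states $S_\xi$, then $S_\lambda$ carries an $\omega$-world above the chain.*
2. *Let $W$ be an $\omega$-world, and let $V\ge W{\restriction}(k-1)$ obey $R_k$. Then there is an $\omega$-world $W'\ge W$ with $W'{\restriction}(k-1)=V$ and with no new labels above level $k$.*
3. *Let $W$ be an $\omega$-world and $s\in W$ a switch of level $k$. If $s\notin\operatorname{dom}R_k$ or $W{\restriction}(k-1)\in R_k(s)$, then "$s$ is on" is $R_k$-possible at $W{\restriction}(k-1)$.*

*Proof.* Each time we apply Lemma 4.4 level by level. By uniformity, the resulting sequence of rules is definable as required.

(1) For $(L,\varnothing)$ use the empty family. At a limit, a switch which is on in $S_\lambda$ is on in $W_\xi$ for all large $\xi<\lambda$. So it is not locked, and it is permitted in a reduct of such a $W_\xi$ by each rule of the chain which applies to it. Its pair, if it has one, belongs to some $W_\xi$. So by (W2) only finitely many indices are used for each pair.

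(2) Run the labelled iteration which leads from $S{\restriction}k$ to the state of $V$ over $S$ instead. Keep the rules of $V$, and add rules at the levels $j\ge k$. No new switch of these levels is locked. The old rule is obeyed at level $k$ by assumption. It is obeyed at the levels $j>k$ because no new switch of level $j$ is on.

(3) Make a single step with label $s$ over $S{\restriction}k$, and add rules at the levels below $k$. No new switch of these levels is on. The only possible new locked switch is $s^\frown t$, which is not in $M$ and hence is not on. The resulting $(k-1)$-world obeys $R_k$ by upward closure. ∎

### 4.4 The iteration

As in Section 3.3, we build an increasing chain of $\omega$-worlds $W_\lambda$, $\lambda<\omega_1$, with rules $R^\lambda_k$. At $0$ and at limits we use Corollary 4.5(1).

A *task of level $k$* is one of the following properties of $(k-1)$-worlds:

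- realizing a given $\Sigma^1_k$ statement;
- joining a given pair of level $k$;
- having a given switch of level $k$ on.

It *holds at* $\lambda$ if $W_\lambda{\restriction}(k-1)$ has it. It is *possible at* $\lambda$ if it is $R_k^\lambda$-possible at $W_\lambda{\restriction}(k-1)$. If the task considered at $\lambda$ is possible, we use Corollary 4.5(2) to make it hold at $\lambda+1$. Otherwise we put $W_{\lambda+1}=W_\lambda$.

For a task with parameters in $W_\lambda$ we obtain
$$\text{it is possible at }\lambda\iff\text{it holds at some stage }\mu\ge\lambda.\tag{4.1}$$
Indeed, every later $W_\mu{\restriction}(k-1)$ obeys $R^\lambda_k$. Conversely, by Lemma 4.3 a possible task is still possible when the bookkeeping considers it.

No locked switch is ever on. A child which is never locked is in the domain of no rule, so it is eventually on by Corollary 4.5(3) and (4.1). Thus Lemma 3.2 applies at all levels.

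### 4.5 The separator in the final extension

**Lemma 4.6.** *Let $k\ge2$. A $\Pi^1_k$ statement with parameters in $W_\lambda$ is true in $L[G]$ if and only if $W_\lambda{\restriction}k$ certifies it. Hence a $\Sigma^1_{k+1}$ statement is true in $L[G]$ if and only if it is realized at some stage.*

*Proof.* The second assertion follows from the first, since every real appears at some stage. For $k=2$ the first assertion is Shoenfield absoluteness. For $k\ge3$, by (4.1), $W_\lambda{\restriction}k$ certifies $\neg\varphi$ if and only if $\varphi$ is never realized. By induction, this means that $\varphi$ is false in $L[G]$. ∎

*Proof of Theorem A.* Let $p=\langle k,e,a\rangle\in W_\lambda$, and suppose that $A_{p,0}$ and $A_{p,1}$ are disjoint in $L[G]$. By Lemma 4.6, $p$ is never joined. So by (4.1), joining $p$ is not possible at $\lambda$. Let $d$ be the index given by (W3) for $R=R^\lambda_k$.

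Let $x\in L[G]$ be a real. For every $\mu\ge\lambda$ with $x\in W_\mu$, exactly one $i$ has $W_\mu{\restriction}(k-1)\in R([p,d,x,i])$. By upward closure, $i$ does not depend on $\mu$. So $[p,d,x,1-i]$ is never on, while $[p,d,x,i]$ is eventually on by Corollary 4.5(3) and (4.1). By (W3), the statement $x\in A_{p,1-i}$ is never realized, so it is false.

By Lemma 3.2, the $\Sigma^1_k(a)$ sets $C_{p,d,0}$ and $C_{p,d,1}$ are therefore complementary, and $A_{p,i}\subseteq C_{p,d,i}$ for $i<2$. So $C_{p,d,0}$ is a $\Delta^1_k(a)$ separator. Cardinals and CH are preserved by Section 3.3. ∎

## 5 Uniformization at a fixed projective level

Fix $n\ge3$. It suffices to uniformize one $\Pi^1_n$ relation $A(u,y)$, namely a universal one in which the index of the formula is part of $u$. Let $A_u$ be its section at $u$, and let $[u,y]$ be the switch $\langle n,\langle2,u,y\rangle\rangle$. For nonempty $A_u$, we shall turn on $[u,y]$ for all $y$ except a single element of $A_u$.

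We run Section 4 with no pairs at all. Then rules only record the locked switches, and they are determined by the state. In this section a *world* is a state without labels above level $n$ in which no locked switch is on. It may be viewed as an $(n-1)$-world or as an $\omega$-world. A world *excludes* $(u,y)$ if it realizes the $\Sigma^1_n$ statement $y\notin A_u$.

### 5.1 Choice functions

We add one item to every state: a choice function $\chi\in M$ on the nonempty sets of reals in $M$. A labelled iteration of length $\delta$ now comes with names for such functions $\chi_\xi\in M[g{\restriction}\xi]$, $\xi\le\delta$, which increase with $\xi$ and begin with $\chi$.

Cones, initial segments, tails and concatenations inherit these names. After a single step, or at a limit in Section 3.3, we extend the union of the earlier functions using a wellorder of the new model. In Sections 3 and 4, only the construction of $S_{12}$ in Lemma 3.1(2) needs a further argument.

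Let $M=L[r]$, and let $M_{ij}=L[r,g_1{\restriction}i,g_2{\restriction}j]$ be the intermediate models of the product. By mutual genericity,
$$M_{ij}\cap M_{i'j'}=M_{\min(i,i'),\min(j,j')}.$$
So for each nonempty set $B$ of reals in the product extension there is a coordinatewise least $(i,j)$ with $B\in M_{ij}$. If $j=0$ or $i=0$, choose from $B$ by the function of $S_1$ or $S_2$, respectively. Otherwise take the least element of $B$ in the canonical wellorder of $M_{ij}$. The restriction of this function to any $M_{ij}$ is uniformly definable there. This supplies the names for both orders of the product.

### 5.2 Selectors

Let $\mathcal C$ be a set of worlds, and let $f$ assign to each $V\in\mathcal C$ a partial function $f_V$ from the reals of $V$ to the reals of $V$. For $u,y\in V$, we say that

- $[u,y]$ is *open* at $V$ unless $f_V(u)=y$;
- $y$ is *safe* for $u$ at $V$ if no $V'\ge V$ in $\mathcal C$ excludes $(u,y)$.

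**Definition 5.1.** A *selector over* a world $W$ is a $W$-definable pair $(\mathcal C,f)$ as above such that all members of $\mathcal C$ lie above $W$ and the following hold.

**(S1)** If $W\le V\le V'\in\mathcal C$, then $V\in\mathcal C$, and $f_V$ is the restriction of $f_{V'}$ to the reals of $V$.

**(S2)** A world $Z\ge W$ is in $\mathcal C$ if and only if every $[u,y]$ which is on in $Z$ is open at some $V\le Z$ in $\mathcal C$.

**(S3)** If $f_V(u)$ is defined, then it is safe for $u$ at $V$.

By (S1) and (S2), a switch $[u,y]$ which is on in $V\in\mathcal C$ is open at $V$. So amalgams of members of $\mathcal C$ are in $\mathcal C$.

Let $B_V(u)\in V$ be the set of reals which are safe for $u$ at $V$. Call $u$ *wide* at $V$ if $B_{V'}(u)\not\subseteq V$ for some $V'\ge V$ in $\mathcal C$. Call it *narrow* if it is not wide and $B_V(u)\ne\varnothing$.

**Lemma 5.2.** *Let $V\le V'$ be in $\mathcal C$, and let $u\in V$. Then $B_V(u)=B_{V'}(u)\cap V$, and $u$ is wide at $V$ if and only if it is wide at $V'$. Hence $u$ is narrow at $V$ if and only if it is narrow at $V'$, and in that case $B_V(u)=B_{V'}(u)$.*

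*Proof.* Safety passes upwards and wideness passes downwards, by definition. Suppose that an extension of $V$ in $\mathcal C$ excludes $(u,y)$. Then so does the amalgam of an independent copy with $V'$. Suppose that an extension of $V$ in $\mathcal C$ has a safe real outside $V$. In an independent copy such a real lies outside $V'$, and it remains safe in the amalgam. ∎

A selector is *saturated* if $f_V(u)$ is defined whenever $u$ is narrow at $V$. To saturate a selector, extend each $f_V$ to $f^+_V$ by putting
$$f^+_V(u)=\chi_V(B_V(u))\qquad\text{for narrow }u\notin\operatorname{dom}f_V.$$
By Lemma 5.2, $f^+$ satisfies (S1) on all of $\mathcal C$. Let $\mathcal C^+$ consist of those $V\in\mathcal C$ in which no $[u,f^+_V(u)]$ is on. Then $(\mathcal C^+,f^+)$ is a selector. Indeed, (S2) follows from (S2) for $\mathcal C$ and the coherence of $f^+$, and safety is preserved when $\mathcal C$ shrinks.

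Iterate this operation, intersecting the sets of worlds and taking unions of the functions at limits. The axioms are preserved, and we reach a saturated selector, the *saturation*. So far nothing prevents its set of worlds from being empty.

**Lemma 5.3.** *Let $u$ be wide at $V\in\mathcal C$. Then there are $V'\ge V$ in $\mathcal C$ and $y\in B_{V'}(u)\setminus V$ such that every $[u',y']$ which is on in $V'$ is open at some $U\le V'$ in $\mathcal C$ with $y\notin U$.*

*Proof.* Take a labelled iteration which leads from $V$ to a member of $\mathcal C$ with a safe real $y\notin V$. Its intermediate states are worlds, and they are in $\mathcal C$ by (S1). Let $V'$ be the first one which contains $y$. By Lemma 5.2, $y$ is safe at $V'$. A switch $[u',y']$ which is on in $V'$ belongs to an earlier intermediate state, and it is open there by (S1). ∎

### 5.3 The iteration and the uniformizing function

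We build an increasing chain of worlds $W_\lambda$, and saturated selectors $(\mathcal C_\lambda,f^\lambda)$ over $W_\lambda$ with $W_\lambda\in\mathcal C_\lambda$. At $0$ and at limits, $W_\lambda$ is the state $S_\lambda$. The tasks are as follows, with all notions taken at $W_\lambda$ for $(\mathcal C_\lambda,f^\lambda)$.

**(T0)** The tasks of Section 4.4 of level below $n$. They turn on no switch of level $n$.

**(T1)** If $y$ is not safe for $u$, pass to a world in $\mathcal C_\lambda$ which excludes $(u,y)$.

**(T2)** If $f^\lambda(u)$ is defined and differs from $y$, make a single step with label $[u,y]$.

**(T3)** If $f^\lambda(u)$ is undefined and $u$ is wide, pass to a world $V'$ as in Lemma 5.3. Record $u$ and the real $y$ of that lemma as $(u_\lambda,y_\lambda)$.

In every case $W_{\lambda+1}\in\mathcal C_\lambda$, using (S2) for (T0) and (T2).

To define the selector at $\lambda$, take the worlds above $W_\lambda$ which belong to all earlier $\mathcal C_\xi$, with the union of the functions $f^\xi$. If $\lambda=\xi+1$ and $(u_\xi,y_\xi)$ was recorded, add the value $y_\xi$ at $u_\xi$ to every function, and discard the worlds in which $[u_\xi,y_\xi]$ is on. This gives a selector $(\mathcal D^0,h^0)$ over $W_\lambda$. Let $(\mathcal D^\alpha,h^\alpha)$ be the steps of its saturation, and let $(\mathcal C_\lambda,f^\lambda)$ be the result.

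**Proposition 5.4.** $W_\lambda\in\mathcal C_\lambda$.

*Proof.* Let $Z\ge W_\lambda$. Call $[u,y]$ *$\lambda$-free* in $Z$ if there are $\xi\le\lambda$ and $V\le Z$ in $\mathcal C_\xi$ such that

- $[u,y]$ is open at $V$ for $f^\xi$;
- $V$ contains no recorded real $y_\eta$ with $\xi\le\eta<\lambda$.

Call $Z$ *$\lambda$-tame* if every $[u,y]$ which is on in $Z$ is $\lambda$-free in $Z$.

The world $W_\lambda$ is $\lambda$-tame. This is trivial for $\lambda=0$. For $\lambda=\xi+1$ it follows from Lemma 5.3 if a real was recorded, and from $W_\lambda\in\mathcal C_\xi$ otherwise. At a limit, every switch which is on is on in some earlier $W_\xi\in\mathcal C_\xi$, and $y_\eta\notin W_\xi$ for $\eta\geq\xi$. So it suffices to prove the following claim by induction on $\lambda$.

**Claim.** *Every $\lambda$-tame $Z$ is in $\mathcal C_\lambda$, and its $\lambda$-free switches are open at $Z$ for $f^\lambda$.*

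We prove the same assertion for each $(\mathcal D^\alpha,h^\alpha)$, by induction on $\alpha$.

Let $\alpha=0$. A $\lambda$-free switch is $\mu$-free for every $\mu<\lambda$: use the same $V$, with $\min(\xi,\mu)$ in place of $\xi$. So the claim for $\mu$ shows that $Z\in\mathcal C_\mu$ and that these switches are open for $f^\mu$. If $\lambda=\mu+1$ and $(u_\mu,y_\mu)$ was recorded, then $[u_\mu,y_\mu]$ is not $\lambda$-free, by definition. This settles $\alpha=0$. Limit steps are immediate.

For the successor step, let $Z$ be $\lambda$-tame, so that $Z\in\mathcal D^\alpha$. Let $[u,y]$ be $\lambda$-free in $Z$, witnessed by $\xi$ and $V$. We show that it is open at $Z$ for $h^{\alpha+1}$. This also gives $Z\in\mathcal D^{\alpha+1}$.

If $\xi=\lambda$, then $h^{\alpha+1}_V\subseteq f^\lambda_V$, and we use the coherence of $h^{\alpha+1}$ on $\mathcal D^\alpha$. So let $\xi<\lambda$, and suppose that $h^{\alpha+1}_Z(u)=y$. By induction this value is new. Thus $h_Z^\alpha(u)$ is undefined, and hence so is $f^\xi_V(u)$. Moreover, with respect to $\mathcal D^\alpha$, $u$ is narrow at $Z$ and $y$ is safe for $u$ at $Z$.

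Consider an independent copy $V_2\ge V$ in $\mathcal C_\xi$ and an amalgam $Z'\ge Z,V_2$. The recorded reals $y_\eta$ with $\xi\le\eta<\lambda$ lie in $Z\setminus V$, so they are not in $V_2$. Hence $Z'$ is $\lambda$-tame, and $Z'\in\mathcal D^\alpha$ by induction. We apply this observation twice.

First, $y$ is safe for $u$ at $V$ with respect to $\mathcal C_\xi$. Otherwise we could choose $V_2$ to exclude $(u,y)$, and then $Z'$ would exclude it too.

Since $(\mathcal C_\xi,f^\xi)$ is saturated and $f^\xi_V(u)$ is undefined, it follows that $u$ is wide at $V$ with respect to $\mathcal C_\xi$. So, second, we can choose $V_2$ with a safe real $y'\notin V$. Then $y'\notin Z$, and $y'$ is safe at $Z'$ with respect to the smaller set $\mathcal D^\alpha$. So $u$ is wide at $Z$, a contradiction. ∎

*Proof of Theorem B.* By (T0), (4.1) holds for the tasks of level below $n$. So Lemma 4.6 holds for $k<n$, and Lemma 3.2 holds up to level $n$. In particular, $y\notin A_u$ holds in $L[G]$ if and only if $(u,y)$ is excluded at some stage.

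Suppose that $y_0\in A_u$ in $L[G]$. Then $y_0$ is safe for $u$ when (T1) considers $(u,y_0)$, and it stays safe. When (T3) later considers $u$, it is therefore narrow or wide. By saturation or by (T3), a value $y_*=f^\mu_{W_\mu}(u)$ is defined at some stage $\mu$, and it never changes.

All later worlds lie in $\mathcal C_\mu$. So $(u,y_*)$ is never excluded, by (S3), and $[u,y_*]$ is never on, by (S1) and (S2). By (T2), every other $[u,y]$ is eventually on. Hence, in $L[G]$, the $\Pi^1_n$ relation
$$A(u,y)\ \wedge\ \neg D_n([u,y])$$
has the section $\{y_*\}$ at $u$. Its section is empty when $A_u$ is empty. So it uniformizes $A$. Cardinals and CH are preserved by Section 3.3. ∎

## 6 Open questions

Hoffelner asks whether $\Pi^1_n$-reduction can hold at two adjacent levels, or at all levels $n\ge3$ [6, Questions 1 and 2]. Our argument does not decide this. In Lemma 4.4 the finitely many indices already used for a new pair are abandoned, so the separator is not uniform in the parameter. Reduction would require such uniformity.
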